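\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,natbib,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcounter{cexample}
\newenvironment{example}{\refstepcounter{cexample}\begin{trivlist}
\item[\hskip\labelsep\emph{Example \thecexample.}]}{\end{trivlist}}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip\labelsep\emph{#1.}]}{\hfill$\Box$\end{trivlist}}

\newcommand{\ind}[1]{1\{#1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}_n}
\newcommand{\convas}{\rightarrow_{\text{a.s.}}}

\begin{document}

\title{\Large\bf A short proof of the inconsistency of the MLE for interval
censored survival times with continuous marks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent ABSTRACT. \citet{MW08} found necessary and sufficient conditions for
consistency of the nonparametric maximum likelihood estimator (MLE) of the joint
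distribution of an interval censored survival time and a continuous mark. We give
an elementary proof of their theorem. We compare the MLE with a weighted empirical
distribution, and observe that the cumulative error is updated by taking convex
combinations. The only result that we quote is the Glivenko--Cantelli theorem. We
also solve the conditions: on the time range considered, the MLE is consistent
exactly when every detected failure takes place at an observation time.

\section{Introduction}\label{sec:intro}

Let $X>0$ be a survival time, and let $Y\in\R$ be a continuously distributed mark
that is revealed only once the failure has been detected. \citet{HL98} estimated
the joint distribution function $F_0$ of $(X,Y)$ under right censoring.
\citet*{HMG07} turned to interval censoring, in order to analyze an HIV vaccine
trial in which $X$ is an infection time and $Y$ is a viral distance.

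In the interval censored model, a subject is examined at times $0<T_1<\dots<T_k$.
The vector ${\bf T}=(T_1,\dots,T_k)$ has distribution $G$ and is independent of
$(X,Y)$, and we put $T_0=0$. Write $\Delta_+=\ind{X\le T_k}$ and $Z=\Delta_+Y$.
Apart from ${\bf T}$, an observation tells us that $(X,Y)$ belongs to the set
\[
  A=\begin{cases}
     (T_{j-1},T_j]\times\{Z\} & \text{if } T_{j-1}<X\le T_j \text{ for some } j\le k,\\
     (T_k,\infty)\times\R     & \text{if } X>T_k,
    \end{cases}
\]
which is a line segment or a half plane. Given $n$ independent observations, an
MLE is a bivariate distribution function $F$ that maximizes
$L_n(F)=\prod_{i=1}^nP_F(A_i)$.

\citet[henceforth MW]{MW08} proved that the MLE is inconsistent in general, and
characterized consistency by an identity between cumulative hazard functions. They
first compute the MLE from the maximal intersections of the sets $A_i$. They then
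find its limit by composing several maps between function spaces, whose continuity
comes from the Helly--Bray lemma, from \citet[Theorem 7]{GJ90} and from
\citet[Theorem 1]{HL98}. Finally they appeal to the one-to-one correspondence
between distributions and cumulative hazards. Later work on the model has
concentrated on other estimators: see \citet*{GJW11a,GJW11b} for smoothing methods
and \citet*{JMP19} for a Bayesian approach.

Our aim is to prove the theorem of MW, under the same assumptions, without this
machinery. A single induction over the ordered observations replaces the three
continuity results. It also makes the correspondence between distributions and
hazards unnecessary.

Several ingredients are borrowed. The link with the estimator of \citet{KM58} was
noted by \citet{HMG07}, and the formula for the MLE and its reading as right
endpoint imputation are due to MW. Viewing a product-limit estimator as an inverse
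probability weighted average is familiar from \citet{RR92} and \citet{SD01}. The
integral equation \eqref{eq:S} below and its series solution are classical, and our
error recursion is a discrete relative of the Duhamel equation; see \citet{GJ90}.
That late recording of failures can bias the Kaplan--Meier estimator is known from
\citet{HT96} and \citet{LH98}. We have not seen elsewhere the convexity argument
used for Lemma~\ref{lem:limit}, or the criterion in Corollary~\ref{cor:explicit}.

Section~\ref{sec:formula} derives a recursion for the MLE. In
Section~\ref{sec:main} we prove the theorem and solve its conditions.
Section~\ref{sec:examples} gives two examples, and Section~\ref{sec:discussion}
comments on the scope of the method. The induction is carried out in the Appendix,
Section~\ref{sec:appendix}.

\section{Recursive formula for the MLE}\label{sec:formula}

Let $U$ be the first $T_j$ with $T_j\ge X$ if $\Delta_+=1$, and let $U=T_k$
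otherwise. Thus
\begin{equation}\label{eq:U}
   \min(X,T_k)\le U\le T_k .
\end{equation}
Sort the observations by $U$, and within a tie put those with $\Delta_+=1$ first.
Write $U_{(i)}$, $Z_{(i)}$, $A_{(i)}$ and $\delta_i$ for the values of $U$, $Z$,
$A$ and $\Delta_+$ in position $i$. With probability one the observed marks are
distinct, so that the line segments are pairwise disjoint.

Take any $F$ with $L_n(F)>0$, and put $p_i=\delta_iP_F(A_{(i)})$ and
$s_i=1-\sum_{j<i}p_j$. The set $A_{(i)}$, of either shape, is disjoint from all
segments $A_{(j)}$ with $j<i$. Hence $0<P_F(A_{(i)})\le s_i$. With
$h_i=p_i/s_i\in[0,1]$ we have $s_i=\prod_{j<i}(1-h_j)$, and therefore
\[
   L_n(F)\le\prod_{i=1}^n s_i\prod_{i:\,\delta_i=1}h_i
         =\prod_{i:\,\delta_i=1}h_i(1-h_i)^{n-i}.
\]
The right side has a unique maximizer, given by
\begin{equation}\label{eq:rec}
   \hat h_i=\frac{\delta_i}{n-i+1},\qquad
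   \hat p_i=\hat h_i\Big(1-\sum_{j<i}\hat p_j\Big).
\end{equation}
The bound is attained by placing mass $\hat p_i$ at $(U_{(i)},Z_{(i)})$ and the
remaining mass anywhere to the right of $U_{(n)}$. Indeed, by the rule for ties, a
half plane $A_{(i)}$ then holds all the mass except $\sum_{j<i}\hat p_j$. So MLEs
exist, and each of them gives mass $\hat p_i$ to the segment $A_{(i)}$. Since the
remaining mass can be moved arbitrarily far to the right, the pointwise minimum of
all MLEs is
\begin{equation}\label{eq:MLE}
   \hat F_n^\ell(x,y)=\sum_{i=1}^n\hat p_i\,\ind{U_{(i)}\le x,\ Z_{(i)}\le y}.
\end{equation}
This function and its marginal $\hat F^\ell_{Xn}(x)=\hat F^\ell_n(x,\infty)$ are
the estimators in the theorem of MW.

Let $\Hn$ be the empirical distribution function of $U_1,\dots,U_n$. By
\eqref{eq:rec},
\[
   1-\sum_{j\le i}\hat p_j=\prod_{j\le i}(1-\hat h_j)
   \ge\prod_{j\le i}\frac{n-j}{n-j+1}=1-\frac in,
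\]
and taking $i=n\Hn(x)$ gives
\begin{equation}\label{eq:belowH}
   \hat F^\ell_{Xn}(x)\le\Hn(x).
\end{equation}

\section{Inconsistency of the MLE}\label{sec:main}

Let $F_{0X}$ and $F_{0Y}$ be the marginals of $F_0$, and define
\[
  H(x)=P(U\le x),\qquad V(x,y)=P(\Delta_+=1,\,U\le x,\,Z\le y),\qquad
  V_X(x)=V(x,\infty).
\]
Conditioning on ${\bf T}$ gives the expressions in $F_0$ and $G$ that MW work with:
\begin{align*}
  V(x,y)&=\sum_{j=1}^kE\big[\{F_0(T_j,y)-F_0(T_{j-1},y)\}\ind{T_j\le x}\big],\\
  H(x)&=V_X(x)+E\big[\{1-F_{0X}(T_k)\}\ind{T_k\le x}\big].
\end{align*}
Fix $\tau>0$ with $H(\tau)<1$. Put $\bar H(s)=P(U\ge s)$ and $S_0(s)=P(X\ge s)$.
For $x\in[0,\tau]$ and $y\in(-\infty,\infty]$ let
\[
  \Lambda_\infty(x,y)=\int_{[0,x]}\frac{V(ds,y)}{\bar H(s)},\qquad
  \Lambda_0(x,y)=\int_{[0,x]}\frac{F_0(ds,y)}{S_0(s)},
\]
with $0/0=0$. For $y=\infty$ we write $\Lambda_{X\infty}(x)$ and $\Lambda_{0X}(x)$.
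All these functions vanish at $x=0$.

The limit of the MLE is described by the equation
\begin{equation}\label{eq:S}
   S(x)=1-\int_{[0,x)}S\,d\Lambda_{X\infty},\qquad x\in[0,\tau].
\end{equation}
The following lemma is proved in the Appendix, by showing that $\hat p_i$ may be
replaced by $n^{-1}\delta_iS(U_{(i)})/\bar H(U_{(i)})$.

\begin{lemma}\label{lem:limit}
Equation \eqref{eq:S} has a bounded measurable solution. If $S$ is any such
solution, then
\begin{equation}\label{eq:limit}
   \hat F_n^\ell(x,y)\convas F_\infty^\ell(x,y)\equiv
   \int_{[0,x]}S(s)\,\Lambda_\infty(ds,y),
\end{equation}
uniformly in $x\in[0,\tau]$ and $y\in(-\infty,\infty]$.
\end{lemma}

Being the limit of $\hat F_n^\ell$, the function $F^\ell_\infty$ is the same for
every choice of $S$. Consistency, whether pointwise or uniform, in probability or
almost sure, now simply means that this limit is the true function. Writing
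$F^\ell_{X\infty}(x)=F^\ell_\infty(x,\infty)$, we get from \eqref{eq:S} and
\eqref{eq:belowH} that
\begin{equation}\label{eq:positive}
   S(x)=1-F^\ell_{X\infty}(x-)\ge\bar H(x)>0,\qquad x\in[0,\tau].
\end{equation}

We can now prove Theorem 1 of MW. Its opening assertion, that the MLE is
inconsistent in general, is proved in a precise form in
Corollary~\ref{cor:explicit}.

\begin{theorem}\label{th:main}
The estimator $\hat F^\ell_{Xn}$ is consistent for $F_{0X}$ on $(0,\tau]$ if and
only if
\begin{equation}\label{eq:C1}
   \Lambda_{X\infty}=\Lambda_{0X}\quad\text{on }(0,\tau].
\end{equation}
The estimator $\hat F^\ell_n$ is consistent for $F_0$ on $(0,\tau]\times\R$ if and
only if
\begin{equation}\label{eq:C2}
   \Lambda_\infty=\Lambda_0\quad\text{on }(0,\tau]\times\R.
\end{equation}
If $X$ and $Y$ are independent, and $x_0\in(0,\tau]$ satisfies
$F^\ell_{X\infty}(x_0)>0$, then
$\hat F^\ell_n(x_0,y)/\hat F^\ell_{Xn}(x_0)\convas F_{0Y}(y)$, uniformly in $y$.
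\end{theorem}

\begin{proof}
Letting $y\to\infty$ shows that \eqref{eq:C2} implies \eqref{eq:C1}, and that
$F^\ell_\infty=F_0$ implies $F^\ell_{X\infty}=F_{0X}$. Since $S_0(X)>0$ almost
surely, the definition of $\Lambda_0$ gives
\begin{equation}\label{eq:true}
   F_0(x,y)=\int_{[0,x]}S_0(s)\,\Lambda_0(ds,y),\qquad
   S_0(x)=1-\int_{[0,x)}S_0\,d\Lambda_{0X}.
\end{equation}

Suppose that \eqref{eq:C1} holds. Then $S_0$ solves \eqref{eq:S}, so we may take
$S=S_0$ in Lemma~\ref{lem:limit}. Comparing \eqref{eq:limit} with \eqref{eq:true}
gives $F^\ell_{X\infty}=F_{0X}$, and under \eqref{eq:C2} also $F^\ell_\infty=F_0$.

Conversely, suppose that $F^\ell_{X\infty}=F_{0X}$ on $(0,\tau]$. Then $S=S_0>0$ by
\eqref{eq:positive}, so \eqref{eq:limit} says that
$\Lambda_\infty(ds,y)=F^\ell_\infty(ds,y)/S_0(s)$. For $y=\infty$ this is
\eqref{eq:C1}, and if $F^\ell_\infty=F_0$ it is \eqref{eq:C2}.

Finally, if $X$ and $Y$ are independent, then $Y$ is independent of
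$(U,\Delta_+)$, which is a function of $(X,{\bf T})$. Hence
$V(x,y)=V_X(x)F_{0Y}(y)$, and \eqref{eq:limit} gives
$F^\ell_\infty(x_0,y)=F^\ell_{X\infty}(x_0)F_{0Y}(y)$.
\end{proof}

The unknown distribution appears on both sides of \eqref{eq:C1} and \eqref{eq:C2},
and MW regard the conditions as hard to interpret. They show that \eqref{eq:C1}
fails when $k=1$ and $F_{0X}$ and $G$ are continuous. The conditions can in fact be
solved in every case. Recording a failure late can only lower the failure count
and enlarge the risk set, and these two effects cannot cancel.

\begin{corollary}\label{cor:explicit}
Each of \eqref{eq:C1} and \eqref{eq:C2} is equivalent to
\begin{equation}\label{eq:C3}
   P(X\le\tau,\ X<U)=0 .
\end{equation}
In particular, both $\hat F^\ell_{Xn}$ and $\hat F^\ell_n$ are inconsistent, for
every $G$, unless the restriction of the law of $X$ to $(0,\tau]$ is carried by at
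most $k-1$ points.
\end{corollary}

\begin{proof}
Let $\bar G_k(s)=P(T_k\ge s)$. By \eqref{eq:U} and independence,
$\bar H\ge\bar G_kS_0$. If \eqref{eq:C1} holds, then for $x\le\tau$
\begin{align*}
   V_X(x)+P(X\le x<U)&=P(X\le x,\ X\le T_k)
     =\int_{[0,x]}\bar G_kS_0\,d\Lambda_{0X}\\
   &\le\int_{[0,x]}\bar H\,d\Lambda_{X\infty}=V_X(x).
\end{align*}
Hence $P(X\le x<U)=0$. The union of these events over $x=\tau$ and all rational
$x<\tau$ is the event in \eqref{eq:C3}.

Now assume \eqref{eq:C3}. Then, almost surely, $U$ and $\min(X,T_k)$ are either
equal or both larger than $\tau$. So on $[0,\tau]$ we have $\bar H=\bar G_kS_0$ and
$V(ds,y)=\bar G_k(s)F_0(ds,y)$. Dividing gives \eqref{eq:C2}, and hence
\eqref{eq:C1}.

For the last claim, note that $P(T_k>\tau)\ge1-H(\tau)>0$. By \eqref{eq:C3} and
Fubini's theorem, there is then a value $(t_1,\dots,t_k)$ of ${\bf T}$ with
$t_k>\tau$ and $P(X\le\tau,\,X\notin\{t_1,\dots,t_{k-1}\})=0$.
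\end{proof}

Thus, as soon as $F_{0X}(\tau)>0$, the MLE is inconsistent for every continuous
$F_{0X}$, whatever $k$ and $G$ may be. For current status data ($k=1$) no
continuity is needed.

\section{Examples}\label{sec:examples}

The first example shows that another choice of maximizer need not remove the
inconsistency. The second shows that the number $k-1$ in
Corollary~\ref{cor:explicit} cannot be lowered.

\begin{example}
As in Example 1 of MW, let $k=1$, $X\sim\text{Unif}(0,1)$ and
$T_1\sim\text{Unif}(0,1/2)$. Then $\Lambda_{X\infty}(ds)=2s\,ds/(1-2s)$, and
solving \eqref{eq:S} gives
\[
   F^\ell_{X\infty}(x)=1-e^x\sqrt{1-2x},\qquad 0\le x<1/2 .
\]
As $x\uparrow1/2$ this tends to $1$, while $F_{0X}(x)$ tends to $1/2$. Every MLE
lies above $\hat F_n^\ell$, so every MLE overestimates $F_{0X}(x)$ in the limit for
$x$ just below $1/2$.
\end{example}

\begin{example}
Let $k\ge2$, ${\bf T}=(1,\dots,k)$ and $\tau=k-1$, and let $X$ be uniform on
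$\{1,\dots,k\}$. Then $U=X$ and $H(\tau)<1$. The MLE is consistent on
$(0,\tau]\times\R$, and $X$ has exactly $k-1$ atoms in $(0,\tau]$.
\end{example}

\section{Discussion}\label{sec:discussion}

We have recovered the theorem of MW, together with the uniform almost sure limit
of the MLE (their Lemma 3). The argument allows atoms and ties. It needs no
empirical hazard process and no integration by parts, because the limit is taken
in an ordinary average with a fixed bounded weight function.

The proof of Lemma~\ref{lem:limit} uses only the recursion \eqref{eq:rec} and the
fact that the triples $(U_i,\Delta_{+i},Z_i)$ are i.i.d. It therefore applies as
well to the Kaplan--Meier and Huang--Louis estimators for right censored data.
Like MW, we need $H(\tau)<1$. For the Kaplan--Meier estimator, results that reach
the end of the support were obtained by other methods in \citet{Wang87} and
\citet{SW93}.

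\section{Appendix}\label{sec:appendix}

This section contains the proof of Lemma~\ref{lem:limit}. We use the
Glivenko--Cantelli theorem: the empirical distribution function of i.i.d.\ vectors
in $\R^d$ converges to the true one, uniformly and almost surely
\citep[Chapter 19]{vdV98}. It implies that, for any bounded measurable function
$\xi$ of an observation,
\begin{equation}\label{eq:GC}
   \sup_{x,y}\Big|\frac1n\sum_{i=1}^n\xi_i\ind{U_i\le x,\,Z_i\le y}
        -E\,\xi\ind{U\le x,\,Z\le y}\Big|\convas0 .
\end{equation}
For an indicator $\xi$, apply the theorem to $(1-\xi,U,Z)$. A general $\xi$ is a
uniform limit of finite linear combinations of indicators. By uniformity,
\eqref{eq:GC} extends to $y=\infty$ and to left limits in $x$.

\begin{proof}[Proof of Lemma \ref{lem:limit}]
\emph{Existence.} Let $a_0=1$ and $a_{j+1}(x)=\int_{[0,x)}a_j\,d\Lambda_{X\infty}$.
Then $a_j(x)$ is the product measure of $\{0\le t_1<\dots<t_j<x\}$. The $j!$ sets
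obtained by permuting the coordinates are disjoint, so
$a_j\le\Lambda_{X\infty}(\tau)^j/j!$ on $[0,\tau]$. As $\Lambda_{X\infty}(\tau)$ is
finite, $S=\sum_{j\ge0}(-1)^ja_j$ converges uniformly. It is bounded, and termwise
integration shows that it solves \eqref{eq:S}.

\emph{A weighted empirical distribution.} Let $S$ be any bounded measurable
solution. Define the bounded function $w=S/\bar H$ on $[0,\tau]$, let $w=0$
elsewhere, and put
\begin{gather*}
   q_i=\frac{\delta_i\,w(U_{(i)})}{n},\qquad
   Q_n(x,y)=\sum_{i=1}^nq_i\,\ind{U_{(i)}\le x,\ Z_{(i)}\le y},\\
   r_n(x)=1-Q_n(x-,\infty)-\{1-\Hn(x-)\}\,w(x).
\end{gather*}
By \eqref{eq:GC} with $\xi=\Delta_+w(U)$, the function $Q_n$ converges uniformly
and almost surely to $\int_{[0,x]}w(s)V(ds,y)=F^\ell_\infty(x,y)$. Since also
$\Hn\convas H$ uniformly, $r_n(x)$ converges uniformly to
$1-\int_{[0,x)}S\,d\Lambda_{X\infty}-S(x)$, which is zero by \eqref{eq:S}. Thus
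\[
   \rho_n\equiv\sup_{x\in[0,\tau]}|r_n(x)|\convas0 .
\]
It remains to show that $\sum_{i\le m}|\hat p_i-q_i|\convas0$, where
$m=n\Hn(\tau)$.

\emph{The induction.} Let $i\le m$. If $\delta_i=1$, then
\[
   r_n(U_{(i)})=1-\sum_{j<i}q_j-\frac{n-i+1}{n}\,w(U_{(i)}).
\]
Without ties this is the definition of $r_n$. An earlier observation $j$ tied with
$U_{(i)}$ has $\delta_j=1$, so it merely moves the amount $w(U_{(i)})/n$ from one
subtracted term to the other. Now put $d_0=0$ and
$d_i=\sum_{j\le i}(\hat p_j-q_j)$. Combining the last display with \eqref{eq:rec}
gives
\begin{equation}\label{eq:key}
   \hat p_i-q_i=\hat h_i\,\{r_n(U_{(i)})-d_{i-1}\},
\end{equation}
and this also holds when $\delta_i=0$, since both sides then vanish. In other
words,
\[
   d_i=(1-\hat h_i)\,d_{i-1}+\hat h_i\,r_n(U_{(i)}).
\]
This is a convex combination, so $|d_i|\le\rho_n$ for all $i\le m$ by induction.
Returning to \eqref{eq:key}, we conclude that
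\[
   \sum_{i\le m}|\hat p_i-q_i|\le2\rho_n\sum_{i\le m}\hat h_i
   \le\frac{2\rho_n\,m}{n-m+1}\le\frac{2\rho_n}{1-\Hn(\tau)}\convas0,
\]
because $\Hn(\tau)\convas H(\tau)<1$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Gill and Johansen(1990)]{GJ90}
Gill, R.D. and Johansen, S. (1990). A survey of product-integration with a view
toward application in survival analysis. \emph{Ann. Statist.} {\bf 18}, 1501--1555.

\bibitem[Groeneboom et~al.(2011a)Groeneboom, Jongbloed and Witte]{GJW11a}
Groeneboom, P., Jongbloed, G. and Witte, B.I. (2011a). Smooth plug-in inverse
estimators in the current status continuous mark model. arXiv:1102.1875.

\bibitem[Groeneboom et~al.(2011b)Groeneboom, Jongbloed and Witte]{GJW11b}
Groeneboom, P., Jongbloed, G. and Witte, B.I. (2011b). A maximum smoothed
likelihood estimator in the current status continuous mark model. arXiv:1109.1172.

\bibitem[Hu and Tsiatis(1996)]{HT96}
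Hu, P. and Tsiatis, A.A. (1996). Estimating the survival distribution when
ascertainment of vital status is subject to delay. \emph{Biometrika} {\bf 83},
371--380.

\bibitem[Huang and Louis(1998)]{HL98}
Huang, Y. and Louis, T.A. (1998). Nonparametric estimation of the joint
distribution of survival time and mark variables. \emph{Biometrika} {\bf 85},
785--798.

\bibitem[Hudgens et~al.(2007)Hudgens, Maathuis and Gilbert]{HMG07}
Hudgens, M.G., Maathuis, M.H. and Gilbert, P.B. (2007). Nonparametric estimation of
the joint distribution of a survival time subject to interval censoring and a
continuous mark variable. \emph{Biometrics} {\bf 63}, 372--380.

\bibitem[Jongbloed et~al.(2019)Jongbloed, van der Meulen and Pang]{JMP19}
Jongbloed, G., van der Meulen, F. and Pang, L. (2019). Bayesian nonparametric
estimation in the current status continuous mark model. arXiv:1911.10387.

\bibitem[Kaplan and Meier(1958)]{KM58}
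Kaplan, E.L. and Meier, P. (1958). Nonparametric estimation from incomplete
observations. \emph{J. Amer. Statist. Assoc.} {\bf 53}, 457--481.

\bibitem[Maathuis and Wellner(2008)]{MW08}
Maathuis, M.H. and Wellner, J.A. (2008). Inconsistency of the MLE for the joint
distribution of interval censored survival times and continuous marks.
\emph{Scand. J. Statist.} {\bf 35}, 83--103. Statements are numbered as in
arXiv:math/0509084.

\bibitem[Robins and Rotnitzky(1992)]{RR92}
Robins, J.M. and Rotnitzky, A. (1992). Recovery of information and adjustment for
dependent censoring using surrogate markers. In \emph{AIDS Epidemiology:
Methodological Issues}, 297--331. Birkh\"auser, Boston.

\bibitem[Satten and Datta(2001)]{SD01}
Satten, G.A. and Datta, S. (2001). The Kaplan--Meier estimator as an
inverse-probability-of-censoring weighted average. \emph{Amer. Statist.} {\bf 55},
207--210.

\bibitem[Stute and Wang(1993)]{SW93}
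Stute, W. and Wang, J.-L. (1993). The strong law under random censorship.
\emph{Ann. Statist.} {\bf 21}, 1591--1607.

\bibitem[van der Laan and Hubbard(1998)]{LH98}
van der Laan, M.J. and Hubbard, A.E. (1998). Locally efficient estimation of the
survival distribution with right-censored data and covariates when collection of
data is delayed. \emph{Biometrika} {\bf 85}, 771--783.

\bibitem[van der Vaart(1998)]{vdV98}
van der Vaart, A.W. (1998). \emph{Asymptotic Statistics}. Cambridge University
Press.

\bibitem[Wang(1987)]{Wang87}
Wang, J.-G. (1987). A note on the uniform consistency of the Kaplan--Meier
estimator. \emph{Ann. Statist.} {\bf 15}, 1313--1316.

\end{thebibliography}

\end{document}
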